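\documentclass[10pt]{amsart}
\usepackage{enumerate,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\bt}{\mathrm{bt}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\half}{\tfrac12}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\up}{^{\uparrow}}

\begin{document}

\title{Star-shaped train tracks and rotations of the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of de Carvalho and Hall's theorem on periodic
orbits whose train track is a star: the star map with rotation $m/n$ has
one such orbit for each rational height $q\in(0,m/n)$, its decoration is
$w_{m/n}$, and forcing orders these orbits by height. The train track
conditions turn out to say that part of the orbit, seen from outside the
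star, is a cycle of a monotone circle map. The rotation number of this
cycle classifies the orbit and spells out its horseshoe code.
\end{abstract}

\maketitle

\section{Introduction and background}

How much of the dynamics of a map is dictated by a single periodic orbit?
On the line, Sharkovskii's theorem gives an answer in terms of the period.
For homeomorphisms of the disk the period is replaced by Boyland's
\emph{braid type}, the conjugacy class of the mapping class relative to
the orbit. One writes $\beta\le\gamma$, and says that $\gamma$
\emph{forces} $\beta$, if no orientation-preserving homeomorphism of $D^2$
exhibits $\gamma$ without exhibiting $\beta$. This is a partial
order~\cite{Boy}. Train tracks~\cite{BH95} settle any one comparison, but
infinite families of braid types are much harder to order.

For Smale's horseshoe, de Carvalho and Hall conjectured that the orbits
with a given \emph{decoration} form a chain, parameterized by a rational
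\emph{height}~\cite{dCH02}. In~\cite{Stars} they proved this for the
orbits whose train track is a star, by finding all of the \emph{train
track orbits} of a family of star maps. Their proof starts from Hall's
classification for the star with two edges~\cite{Ha94}, which is
transferred by renormalization to one range of heights. The other orbits
are found in two further families, indexed by a path in the Farey graph.
The rotation interval of each orbit is then computed, and a lemma of
symbolic dynamics recovers the horseshoe code from this interval and the
period. A later theorem~\cite{dCH10} gives the ordering for pseudo-Anosov
orbits of any `lone' decoration, but for star decorations those two
hypotheses come from~\cite{Stars}. The corresponding homoclinic orbits are
treated in~\cite{Col,Men}.

The proof given here handles all stars and all heights at once, and needs
none of the steps just listed. Walking around the outside of the star
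turns the star map into a monotone circle map with a flat spot, and the
four train track conditions become the single condition that an orbit
avoids the flat spot until its last step (Lemma~\ref{lem:tt}). The
classification then follows from the intermediate value theorem, and the
horseshoe code is read off from two rigid rotations. Forcing is proved by
representing each braid type by an orbit with negative multiplier, for
which the Nielsen theory reduces to a short count.

Several ingredients are borrowed. The circle map is the analogue for stars
of the \emph{outside map} of a unimodal map, whose rotation number is
known to be the height~\cite{dCH04,BdCH}. The arc used in
Section~\ref{sec:hs} is essentially that of~\cite[\S3.2]{Stars}. Counting
illegal turns is a technique of Bestvina and Handel~\cite{BH92}, and
unremovability was applied to horseshoe forcing in~\cite{Ha94,dCH10}. Only
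definitions are assumed from~\cite{Stars}. Apart from textbook material,
the results used without proof are that forcing is a partial order, and
Theorem~\ref{thm:af}.

Section~\ref{sec:words} states the theorem, and Section~\ref{sec:tools}
records two standard tools. The train track orbits are classified in
Section~\ref{sec:star}, where the theorem is deduced from two lemmas. The
first, on horseshoe codes, is proved in Section~\ref{sec:hs}, and the
second, on forcing, in Section~\ref{sec:force}.

\subsection{Heights, decorations, and the main theorem}
\label{sec:words}

The horseshoe is taken in its usual form: the left part of the square
(symbol $0$) is stretched over a lower band, and the right part
(symbol $1$) is turned through $\pi$ and stretched over an upper band. The
\emph{code} of a periodic orbit is one period of the itinerary of its
rightmost point. Periods are least periods, and rationals are in lowest
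terms.

For $q=u/v\in(0,1/2]$, put $s_i(q)=1$ if the interval $((i-1)q,(i+1)q)$
contains an integer, and $s_i(q)=0$ otherwise. Let
\[
b_q=s_0(q)s_1(q)\ldots s_{v-1}(q),\qquad c_q=b_q1 .
\]
Thus $b_q$ begins with $10$ and ends with $0$, and its other $1$s come in
pairs, in places $\lfloor i/q\rfloor$ and $\lfloor i/q\rfloor+1$ for
$0<i<u$. For $q<1/2$ the word $w_q$ is defined by $b_q=10w_q0$, while
$w_{1/2}$ is the formal symbol $\ast$.

The \emph{height} of a horseshoe orbit is computed from its code by an
algorithm~\cite{Ha94,Stars}, of which only the following case is needed.
Suppose that the code begins
$10^{\kappa_1}1^20^{\kappa_2}\ldots1^20^{\kappa_s}10$ with $\kappa_1>0$,
and put $\ell_i=2i-1+\kappa_1+\dots+\kappa_i$. If the intervals
$(i/(\ell_i+1),i/\ell_i]$, $1\le i\le s$, have a common point, then the
height is $\min_i i/\ell_i$. An orbit of height $q$ has \emph{decoration}
$w$ if its code is $c_q\epsilon w\epsilon'$, and decoration $\ast$ if its
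code is $c_q\epsilon$, where $\epsilon,\epsilon'\in\{0,1\}$.

\begin{lem}
\label{lem:words}
Let $0<q<r\le1/2$ be rational. Then $b_qb_r$ is not a power of a shorter
word, and a horseshoe orbit with this code has height $q$ and decoration
$w_r$.
\end{lem}

\begin{proof}
Read cyclically, $b_qb_r$ has just two isolated $1$s, the first letters of
its two factors. It can therefore be a proper power only if $b_q=b_r$.
This is not so, since $b_{u/v}$ has length $v$ and contains $2u-1$ ones.
Next, $b_qb_r$ is $c_q0w_r0$, or $c_q0$ if $r=1/2$. With $q=u/v$, the
algorithm has $s=u$ and $\ell_i=\lfloor i/q\rfloor$. All of its intervals
contain $q$, and the last one ends there.
\end{proof}

An orbit of a star map is said to have a given height and decoration if it
has the braid type of a horseshoe orbit which does. (The terminology is
justified by the facts, not used below, that height is a braid type
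invariant~\cite{Ha94} and that height and decoration determine the braid
type~\cite{dCH03}.) The set $TT(m/n)$ of train track orbits is defined in
Section~\ref{sec:star}. The main theorem of~\cite{Stars} is the following.

\begin{thm}[de Carvalho--Hall]
\label{thm:main}
Let $m/n\in(0,1/2]$. For each rational $q\in(0,m/n)$ the set $TT(m/n)$
contains one orbit $P_q$ of height $q$ and decoration $w_{m/n}$, and it
has no other elements. Moreover $\bt(P_q)\le\bt(P_{q'})$ if and only if
$q\ge q'$, so that these braid types are totally ordered by forcing.
\end{thm}

\subsection{Rotation and unremovability}
\label{sec:tools}

The first tool goes back to Poincar\'e.

\begin{lem}
\label{lem:rot}
Let $H\colon\R\to\R$ be non-decreasing and commute with translation
by~$n$. Suppose that $H^v(x)=x+un$ for some integers $u$ and $v\ge1$. Then
$H^j(x)-x-ln$ has the same sign as $ju-lv$, for all integers $j\ge1$
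and~$l$. In particular, the period of $x$ modulo $n$ is $v/\gcd(u,v)$.
\end{lem}

\begin{proof}
Put $K=H^j-ln$. The sequence $K^i(x)$ is monotone, so $K(x)-x$ has the
same sign as $K^v(x)-x=(ju-lv)n$.
\end{proof}

Let $G$ be an orientation-preserving homeomorphism of $D^2$, and $P$ an
interior periodic orbit. A fixed point $x\notin P$ of $G^N$ is
\emph{Nielsen equivalent rel.~$P$} to a fixed point $y$ of $G^N$ if there
is a path $\gamma$ from $x$ to $y$, missing $P$ except perhaps at its
endpoint $y$, which is homotopic to $G^N\circ\gamma$ through such paths.
The second tool is a special case of the theorem of Asimov and
Franks~\cite{AF}, in the relative form due to Hall~\cite{Ha91}; see
also~\cite{Boy}.

\begin{thm}
\label{thm:af}
Let $x\notin P$ be an interior point of period $N$. Suppose that $x$ is an
isolated fixed point of $G^N$ with non-zero index, and is Nielsen
equivalent rel.~$P$ to no other fixed point of $G^N$. Then every
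homeomorphism isotopic to $G$ rel.~$P$ has a periodic orbit with the same
braid type as the orbit of $x$.
\end{thm}

\section{Train track orbits of star maps}
\label{sec:star}

\subsection{Star maps and their orbits}

Fix $m/n\in(0,1/2]$ and write $\lambda=2m+1$. Let $\Gamma$ be a star whose
edges $e_i$, $i\in\Z/n\Z$, are arranged anticlockwise. Each has length
$1/2$ and is oriented from its free end to the centre. For $0\le d\le1/2$
let $\omega(i\pm d)$ be the point of $e_i$ at distance $d$ from the free
end, so that $\omega\colon\R\to\Gamma$ walks around the star. The
\emph{star map} $f\colon\Gamma\to\Gamma$ is defined by
\[
f\circ\omega=\omega\circ h\ \text{ on }[0,n-\half],
\qquad\text{where }\ h(x)=\min(\lambda x,\;x+m).
\]
It sends $e_i$ isometrically to $e_{i+m}$ for $i\ne0$, and stretches $e_0$
over $e_0\bar e_1e_1\ldots\bar e_me_m$. The $\lambda$ subintervals of
$e_0$ which map onto single edges are its \emph{branches}.

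Thicken $\Gamma$ to a disk $T\subset D^2$, replacing the vertices by disks
(\emph{junctions}) and the edges by strips foliated by transverse arcs
(\emph{leaves}). Label $\partial T$ anticlockwise by \emph{positions}
$x\in\R/n\Z$, with $x$ lying over $\omega(x)$. A leaf over $e_i$ then has
one end $i+d$ on the \emph{positive} side of its strip, and one end $i-d$
on the \emph{negative} side.

The \emph{thick star map} $F$ is an orientation-preserving embedding of
$T$ in its interior which contracts leaves and induces $f$. It sends the
strip over $e_i$, $i\ne0$, to the \emph{middle strand} of the strip over
$e_{i+m}$, preserving sides. It sends the strip over $e_0$ to the
\emph{outer strand}, which runs beside $\partial T$ from position $0$ to
position $m+\half$, outside the middle strands and with the image of the
positive side outwards. Consequently
\begin{equation}
\label{eq:face}
\text{for $0<x\le n-m$, the $F$-image of position $x$ faces position
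$h(x)$,}
\end{equation}
meaning that no strand lies between the two. Extend $F$ to a homeomorphism
of $D^2$ with no further periodic points. The braid type of an orbit of
$f$ is that of the orbit of $F$ above it, which is denoted by the same
letter. (Strictly, $F$ induces the map used in~\cite{Stars}, in which the
vertices of $\Gamma$ and their preimages are blown up. Itineraries match
the orbits considered below for the two maps, preserving order along the
edges, so no distinction is made.)

\begin{defns}
Let $P$ be a periodic orbit of $f$, other than the centre, which meets
every edge. Its \emph{tip} $p_i$ is the point of $P\cap e_i$ furthest from
the centre, and its \emph{span} is the subtree joining the tips. It is a
\emph{$\ast$-orbit} if $f(p_i)=p_{i+m}$ for $i\ne0$ and
$f(P\cap e_0)\not\subseteq e_m$. It then has the form
\[
p_m\mapsto p_{2m}\mapsto\dots\mapsto p_{n-m}\mapsto p_0\mapsto
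z_1\mapsto\dots\mapsto z_v\mapsto p_m ,
\]
where the $z_j$ are not tips, $z_1\in e_k$ for some $0\le k<m$, and
$z_v\in e_0$.

The point $z_v$ has \emph{type} $C$. Every other point of $P\cap e_0$ has
type $A$ or type $B$, according as $f$ reverses or preserves the
orientation of edges there. The \emph{data} of $P$ consist of the number
of points on each edge, the permutation which $f$ induces when these are
numbered in order along the edges, and the types. As in~\cite{Stars},
orbits with the same data are counted as one.
\end{defns}

The tips of a $\ast$-orbit are $p_i=\omega(i+t)$ for a single number
$t\in(0,\half)$. Call $a=\lambda t$ the \emph{parameter} of the orbit.
Then $z_1=\omega(a)$ and $0<a<m-\half$.

\subsection{The train track conditions from outside}

\begin{defns}
Let $P$ be a $\ast$-orbit. Declare $z_v$ to be \emph{negative} and,
working backwards, give $z_j$ the opposite sign to $z_{j+1}$ if $z_j$ has
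type $A$, and the same sign otherwise. (The positive and negative points
form the sets $\alpha$ and $\beta$ of~\cite{Stars}.) Then $P$ is a
\emph{train track orbit}, written $P\in TT(m/n)$, if:
\begin{enumerate}[a)]
\item points of type $B$ have positive images, and points of type $A$ have
negative images;
\item no $z_j$ lies on an edge $e_{i-m}$ with $k<i<m$;
\item if $z_j\in e_{k-m}$ and $z_{j+1}$ is nearer the centre than $z_1$,
then $z_{j+1}$ is negative;
\item if $z_j\in e_{k-m}$ and $p_0$ has type $A$, then $z_{j+1}$ is nearer
the centre than $z_1$.
\end{enumerate}
\end{defns}

\begin{rem}
In the arXiv version of~\cite{Stars}, the range of indices printed in a)
omits the point of $P\cap e_0$ nearest the centre. That point has to be
included, as it is in the equivalent condition TT$'$\,a) used there.
Otherwise the horseshoe orbit of code $1001110$, whose decoration is $1$,
would belong to $TT(1/2)$.
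\end{rem}

The \emph{position} $x_j$ of $z_j$ is the end of its leaf on the side
given by its sign. For $0\le a\le m-\half$, define $h_a\colon\R\to\R$ by
\[
h_a(x)=\max\bigl(a,\;\min(h(x),\,n+a)\bigr)\quad(0\le x\le n),
\qquad h_a(x+n)=h_a(x)+n .
\]
This is continuous and non-decreasing in both $x$ and $a$. It takes the
value $a$ on the \emph{flat spot}
\[
Z_a=[a-m,\;a/\lambda]\supseteq[-\half,0],
\]
and, modulo $n$, it agrees with $h$ elsewhere. Membership of $Z_a$ is
always understood modulo~$n$, and $\equiv$ denotes congruence modulo $n$.

\begin{lem}
\label{lem:tt}
A $\ast$-orbit with parameter $a$ is a train track orbit if and only if
$x_1\equiv a$ and none of $x_1,\dots,x_{v-1}$ lies in $Z_a$. In this case
$x_1\mapsto\dots\mapsto x_v\mapsto x_1$ is a cycle of $h_a$ modulo $n$.
\end{lem}

\begin{proof}
Observe first that, for $\omega(x)\in P$ with $0<x<\half$,
\begin{equation}
\label{eq:type}
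\text{$f$ preserves orientation at $\omega(x)$}\iff
\text{$h(x)$ is on a positive side.}
\end{equation}
So a), applied to $p_0$, says that $x_1\equiv a$. Applied to $z_j\in e_0$
with $j<v$, it says that $z_j$ is positive, that is,
$x_j\notin[-\half,0]$. No $x_j$ lies in $[0,t]$, since $p_0$ is a tip.

The rest of $Z_a$ is $[a-m,-\half]$. This comprises both sides of the
edges named in b), together with some positions on $e_{k-m}$. If
$z_j\in e_{k-m}$ then $x_{j+1}\equiv x_j+m$, so $x_j\notin Z_a$ exactly
when $x_{j+1}\in(k-\half,a)$. When $p_0$ has type $B$, so that $a>k$, this
means that $z_{j+1}$ is negative or further from the centre than $z_1$,
which is c). When $p_0$ has type $A$, so that $a<k$, it means that
$z_{j+1}$ is negative and nearer the centre than $z_1$, which is c) and d)
together.

For a train track orbit, $x_{j+1}\equiv h_a(x_j)$ for $j<v$. This is clear
if $z_j\notin e_0$, and follows from a) and~\eqref{eq:type} if
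$z_j\in e_0$. Finally $x_v\in(-\half,0)\subset Z_a$, so
$h_a(x_v)\equiv a$.
\end{proof}

\subsection{Classification by rotation number}

Lift the positions of a train track orbit to $x_j=h_a^{j-1}(a)\in\R$. Then
$x_v\in(un-\half,un)$ for some integer $u$, and $h_a^v(a)=a+un$. The
positions are distinct modulo $n$, so $u$ and $v$ are coprime by
Lemma~\ref{lem:rot}. Since $x\le h(x)\le x+m$ and $0<a<m-\half$, one has
$0<x_v<vm-\half$, and hence $0<u/v<m/n$. Call $u/v$ the \emph{outside
rotation number} of the orbit. It depends only on the data, because $u$ is
the number of positions in $(n-m,n)$ modulo $n$.

A periodic orbit of period $N$ in the interiors of the edges is a
\emph{flip orbit} if $f^N$ reverses orientation at its points.

\begin{thm}
\label{thm:class}
Let $q=u/v\in(0,m/n)$. There is a flip train track orbit with outside
rotation number $q$, and all train track orbits with outside rotation
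number $q$ have the same data.
\end{thm}

\begin{proof}
The functions $x_j(a)=h_a^{j-1}(a)$ are continuous and non-decreasing, so
\[
S=\{a\in[0,m-\half]\;:\;un-\half<x_v(a)<un\}
\]
is an interval. If $a\in S$ then $h_a^v(a)=a+un$, so $a$ has period $v$
modulo $n$ by Lemma~\ref{lem:rot}. Therefore
\begin{equation}
\label{eq:avoid}
x_j(a)\notin Z_a\qquad(a\in S,\ 1\le j<v).
\end{equation}

\emph{Existence.} Write $t=a/\lambda$ and $d=(m+t)/\lambda$, so that
$t<d<\half$. Since $x_v(0)=0$ and $x_v(m-\half)=vm-\half>un$, there is
some $a\in(0,m-\half)$ with
\[
x_v(a)=un-d .
\]
This $a$ lies in $S$. Put $p_i=\omega(i+t)$ and $z_j=\omega(x_j(a))$. Then
$f(p_0)=z_1$, and $f(z_j)=z_{j+1}$ for $j<v$ by~\eqref{eq:avoid}, while
$f(z_v)=\omega(\lambda d)=p_m$. These points thus form a periodic orbit.

Suppose that some $z_j$ is within distance $t$ of a free end. Then so is
the first of $z_j,\dots,z_v$ to lie on $e_0$. As $[-t,t]\subset Z_a$, that
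point is $z_v$, contradicting $d>t$. So the $p_i$ are the tips, and the
orbit is a $\ast$-orbit with parameter $a$.

Now $x_v(a)$ is on a negative side. By~\eqref{eq:avoid}, $x_j(a)$ is on
the positive side whenever $j<v$ and $z_j\in e_0$. By~\eqref{eq:type}, the
side therefore changes along the sequence $t,x_1(a),\dots,x_v(a)$ exactly
after the points of type $A$. Hence the $x_j(a)$ are the positions of the
$z_j$, and the orbit is a train track orbit by Lemma~\ref{lem:tt}.
Moreover the number of points of type $A$ is odd, and $f$ preserves
orientation at $z_v$, so it is a flip orbit.

\emph{Uniqueness.} If $a\in S$ and $j\le v$ then $x_j(a)\notin\half\Z$.
Otherwise~\eqref{eq:avoid} would give $x_v(a)\in\half\Z$, since $h$
preserves $\half\Z$. So each $\lfloor2x_j(a)\rfloor$ is constant on $S$.
Thus $q$ determines the edge containing each point of a train track orbit
$P$, and the branch and type of each point of $P\cap e_0$ other
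than~$z_v$.

It remains to determine the order of two points of $P$ on one edge. If one
is $z_v$, then the other is nearer the centre exactly when it lies on the
last branch, because $z_v$ is the only point of $P$ in the closed interval
between the two preimages of $p_m$. Otherwise, if they lie on different
branches of $e_0$, the branches decide. In the remaining case their images
share an edge, and the question passes to the images. This process stops,
at the latest when one of the points reaches $z_v$.
\end{proof}

The next two lemmas are proved in Sections~\ref{sec:hs}
and~\ref{sec:force}.

\begin{lem}
\label{lem:code}
A train track orbit with outside rotation number $q$ has the braid type of
a horseshoe orbit with code $b_qb_{m/n}$.
\end{lem}

\begin{lem}
\label{lem:force}
If $P$ is a train track orbit and $Q\ne P$ is a flip orbit in its span,
then $\bt(Q)\le\bt(P)$.
\end{lem}

\begin{exmp}
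Let $m/n=2/5$ and $q=1/3$. The equation $x_3(a)=5-d$ has the solution
$a=15/26$, with positions $a$, $a+2$, $a+4$ on the negative sides of
$e_1$, $e_3$, $e_0$. With the five tips this gives an orbit of period $8$.
Its horseshoe code is $b_{1/3}b_{2/5}=100\,10110$, which has height $1/3$
and decoration $11$.
\end{exmp}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:class}, $TT(m/n)$ consists of one element $P_q$ for
each outside rotation number $q\in(0,m/n)$, and $P_q$ may be taken to be a
flip orbit. It has height $q$ and decoration $w_{m/n}$ by
Lemmas~\ref{lem:code} and~\ref{lem:words}.

Let $q'<q$. Since $h_a^j(a)$ is non-decreasing in $a$ for every $j$, the
parameter of $P_{q'}$ is smaller than that of $P_q$. So $P_q$ lies in the
span of $P_{q'}$, and $\bt(P_q)\le\bt(P_{q'})$ by Lemma~\ref{lem:force}.
If also $\bt(P_{q'})\le\bt(P_q)$ then, forcing being a partial order, all
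of the $P_{u/v}$ with $q'\le u/v\le q$ would have the same braid type.
This is impossible, since their periods $n+v$ are unbounded.
\end{proof}

\section{Train track orbits and the horseshoe}
\label{sec:hs}

\subsection{Recognizing horseshoe braid types}

Let $P$ be an interior periodic orbit of an orientation-preserving
homeomorphism $G$ of $D^2$. A \emph{tether} of $z\in P$ is an arc from $z$
to $\partial D^2$ which misses the rest of $P$. Tethers are taken up to
isotopy, with the end free to slide along $\partial D^2$. A \emph{line} is
an oriented cross-cut of $D^2$ through all of $P$. It orders $P$ from left
to right, and divides $D^2$ into a lower half (on its right) and an upper
half. Each $z\in P$ has one tether $z\dn$ in the lower half and one tether
$z\up$ in the upper half.

\begin{lem}
\label{lem:line}
Suppose that the points of $P$ on a line are given symbols $0$ and $1$,
both occurring, with the $0$s to the left of the $1$s. Suppose that
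$G(z\dn)=G(z)\dn$ when $z$ has symbol $0$, and $G(z\dn)=G(z)\up$ when $z$
has symbol $1$. If the word $W$ read along the orbit from its rightmost
point is not a proper power, then $W$ is the code of a horseshoe orbit
with the braid type of $P$.
\end{lem}

\begin{proof}
Going anticlockwise around $\partial D^2$, one meets lower tethers from
left to right, and then upper tethers from right to left. Since $G$
preserves the cyclic order of disjoint tethers, it is increasing on the
points with symbol $0$ and decreasing on those with symbol $1$. The points
of $P$ have distinct itineraries, so they lie in the unimodal order of
their itineraries. The same holds for the horseshoe orbit with itinerary
$WWW\ldots$, whose code is therefore $W$.

This horseshoe orbit satisfies the same relations between tethers, for a
line transverse to the vertical direction, because the bottom of the
square is sent to the outer edge of its image. Identify the two disks by a
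homeomorphism matching the lines, their lower halves, and the orbits. The
two maps then agree up to isotopy on each $z\dn$. These arcs are disjoint
and cut $D^2\setminus P$ into a disk, so the maps are isotopic rel.~$P$ by
the Alexander method~\cite[\S2.3]{FM}.
\end{proof}

\subsection{The code of a train track orbit}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
Let $P$ be the orbit and $q=u/v$. Note that $v\ge3$.

\emph{The line.} By Lemma~\ref{lem:tt}, $x_v$ is the only position on the
negative side of $e_0$. Hence $x_{v-1}$ lies on the negative side of
$e_{n-m}$, and is the only position there. For each $z\in P$ choose an end
$y(z)\in(0,n)$ of its leaf, taking $y(z_j)\equiv x_j$ for $j\le v-2$, and
the positive end for $z_{v-1}$, $z_v$ and the tips. Then no $y(z)$ lies in
either of the gaps
\[
\Sigma=[n-m-\half,\;n-m],\qquad \Sigma'=[n-\half,\;n].
\]
Let $z^\circ$ be the tether which follows the leaf from $z$ to $y(z)$ and
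then leaves $T$. For a tip, the other half of the leaf gives the same
tether. Push $\partial T$ inwards along all of these half-leaves. The
result is a simple closed curve passing through $P$ in the order of the
$y(z)$, and bounding a disk $\Delta$ with no point of $P$ inside.

Take the line which enters along $p_0^\circ$, follows $\partial\Delta$
anticlockwise to $\Sigma$, crosses $\Delta$ to $\Sigma'$, follows
$\partial\Delta$ clockwise to $p_{n-m}$, and exits along $p_{n-m}^\circ$.
It passes through $L=\{z:y(z)<n-m\}$ in increasing order of $y$, and then
through $U=P\setminus L$ in decreasing order. Its tethers are as follows.
\begin{itemize}
\item If $z\in L$, then $z\dn=z^\circ$, while $z\up$ crosses $\Delta$ and
leaves through $\Sigma'$.
\item If $z\in U$, then $z\up=z^\circ$, while $z\dn$ crosses $\Delta$ and
leaves through $\Sigma$.
\end{itemize}
Give $z$ the symbol $0$ if $h(y(z))\le n-m+t$, and the symbol $1$
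otherwise. The $0$s form an initial segment of $L$.

\emph{Images of tethers.} The complement of $F(T)$ is an annulus missing
$P$, so only the part of an image tether inside $F(T)$ matters.

Let $z\in L$. By~\eqref{eq:face}, $F(z\dn)$ follows the leaf from $F(z)$
to position $h(y(z))$. If $z=z_{v-2}$, which has symbol $0$, this position
is in $\Sigma$, and the tether is $F(z)\dn$. Otherwise the tether is
$F(z)^\circ$. When $z$ has symbol $1$ this is $F(z)\up$, since
$F(z)\in U$. When $z$ has symbol $0$ it is $F(z)\dn$, since $F(z)$ either
lies in $L$ or is the rightmost point $p_{n-m}$, whose upper and lower
tethers coincide.

Let $z\in U$, so that $z\in e_i$ with $n-m\le i<n$, and $F(z)\in L$. The
tether $z\dn$ runs along the strip over $e_i$ to the centre without
crossing any $w^\circ$, and leaves at position $n-m-\half$. Its image runs
along the middle strand over $e_{i+m}$ to the centre and,
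by~\eqref{eq:face}, leaves at position $n-\half$. It crosses no $w^\circ$
either. Indeed, if $w$ is on this middle strand then $y(w)$ and
$y(F^{-1}(w))$ are on the same side, and if $w$ is on the outer strand
over $e_{i+m}$ then $w^\circ$ points away from the middle strand. So the
image crosses $\Delta$ to $\Sigma'$, and is $F(z)\up$.

\emph{The word.} Starting from the rightmost point, the orbit is
\[
p_{n-m},\ p_0,\ z_1,\dots,z_{v-2};\qquad
z_{v-1},\ z_v,\ p_m,\dots,p_{(n-2)m}.
\]
Both blocks begin with the symbols $10$, because $p_{n-m},z_{v-1}\in U$,
while $h(y(p_0))=a$ and $h(y(z_v))=m\pm t$. For $1\le j\le n-2$, the tip
$p_{jm}$ has symbol $1$ exactly when $(jm\bmod n)>n-2m$. Its symbol is
therefore $s_{j+1}(m/n)$.

For the first block, use the lifted positions $x_j=h_a^j(x_0)$, where
$x_0=x_v-un\in(-\half,0)$. None lies in $(x_0,0]$ modulo $n$, so
Lemma~\ref{lem:rot} gives
\[
x_j>ln\iff jq>l .
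\]
Since $h_a(x)>n$ exactly when $x>n-m$, the point $z_j$ with
$1\le j\le v-2$ has symbol~$1$ exactly when $x_j\le ln<x_{j+2}$ for some
integer $l$, that is, when $jq\le l<(j+2)q$. As $jq\notin\Z$, its symbol
is $s_{j+1}(q)$.

The word is thus $b_qb_{m/n}$, and Lemmas~\ref{lem:words}
and~\ref{lem:line} complete the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:force}}
\label{sec:force}

\emph{Truncation.} For $z\in P$, let $J_z$ be the part of $T$ over a short
interval about $z$, extended to the free end of the edge if $z$ is a tip.
Since $Q$ lies in the span of $P$, these disks can be chosen disjoint from
each other, from $Q$, and from the central junction. From now on the
junctions are the $J_z$ and the central one, and the strips are the
rectangles between them.

Let $K\colon T\to T$ be an embedding which fixes $P$, and slides leaves
along the edges so as to squeeze each $J_z$ into a thin neighbourhood of
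the leaf through $z$. Take it to be the identity outside a small
neighbourhood of the $J_z$. If the squeezing is strong enough then
$G=F\circ K$ sends each $J_z$ into $J_{F(z)}$, and each leaf into a leaf
or a junction. Extend $G$ to $D^2$ with no periodic points outside $T$.
Then $G$ is isotopic to $F$ rel.~$P\cup Q$, and equals $F$ near $Q$.

The strands of $G(T)$ are those of $F(T)$, except that the middle strands
stop at the tips, and the outer strand starts at $z_1$ and so faces only
the positions $[a,m+\half]$. It follows that
\begin{equation}
\label{eq:visible}
\text{no strand of $G(T)$ passes between $z_j$ and position $x_j$.}
\end{equation}
For if $z_j$ is on the outer strand, then that strand faces $x_j$ there,
by Lemma~\ref{lem:tt}. If $z_j$ is on a middle strand, the same lemma
gives $\half<x_{j-1}<n+a-m$ modulo $n$, so that $m+\half<x_j<n+a$ is not
faced by the outer strand.

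\smallskip
\emph{Legal arcs.} A \emph{passage} through a junction $J$ is a homotopy
class of paths in $J\setminus P$ with ends on the leaves along which
strips are attached. It is \emph{trivial} if it can be pushed into one
such leaf. It is \emph{illegal} if it is trivial, or goes straight through
some $J_{z_j}$ between $z_j$ and position $x_j$. All other passages are
\emph{legal}.

In the universal cover of $T\setminus P$, collapse each lifted junction,
and each lifted leaf of a strip, to a point. This gives a tree $X$, whose
vertices are the lifted junctions, and every lift of $G$ induces a map
$g\colon X\to X$. A path through a vertex determines a passage, which is
trivial exactly when the path doubles back. Call an arc in $X$
\emph{legal} if all of its passages are legal.

The map $g$ sends each legal arc monotonically onto a legal arc or a
point. Since no edge is collapsed, it is enough to check two things.
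\begin{enumerate}[i)]
\item \emph{The passages within the image of a strip are legal.} At the
centre they lead from one edge of $\Gamma$ to the next. At a tip other
than $p_m$ they go around the end of the middle strand, which contains
that tip. At $z_j$ they go straight through, on the legal side
by~\eqref{eq:visible}. The fold at $p_m$ belongs under~ii), since
everything between $z_v$ and the fold is sent into $J_{p_m}$.
\item \emph{Legal passages have legal images.} At the centre, $G$ permutes
the directions of the edges. At a tip, a legal passage returns to the same
strip after winding around the puncture, and so does its image. At $z_j$
with $j<v$, the map $G$ matches the passages bijectively with those at
$z_{j+1}$, and takes the side of $x_j$ to the side of $x_{j+1}$. At $z_v$
it folds the two strips together, with the positive side outermost. So the
only non-trivial passage there with trivial image is the straight one on
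the negative side, which is illegal; and all non-trivial passages at $p_m$
are legal.
\end{enumerate}

\smallskip
\emph{The count.} Let $x\in Q$ have period $N$. It is a saddle of $G^N$
with negative multipliers, so it is isolated and has index $+1$. Suppose
that it is Nielsen equivalent rel.~$P$ to another fixed point $y$ of
$G^N$. Then $y\in T$, and the path and homotopy can be pushed into $T$.
Lifting them gives points $\xi,\eta\in X$, over $x$ and $y$, which are
fixed by the map $\phi$ induced by a single lift of $G^N$. (If $y\in P$,
then $\eta$ is the lifted junction in which the path ends.) They are
distinct, because $G^N$ contracts the leaf through $x$. Moreover $\xi$ is
interior to an edge, and $\phi$ exchanges the two directions at $\xi$.

Cut the arc $[\xi,\eta]$ at its illegal passages into legal arcs
$\sigma_1,\dots,\sigma_l$, with $\xi\in\sigma_1$. Since $X$ is a tree and
$\phi$ fixes $\xi$ and $\eta$, the $l$ images $\phi(\sigma_i)$ cover
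$[\xi,\eta]$. Each image is legal, so its intersection with $[\xi,\eta]$
lies within a single $\sigma_j$. But $\phi(\sigma_1)$ is an arc which
leaves $\xi$ in the direction away from $\eta$, so it meets $[\xi,\eta]$
only at $\xi$. The other $l-1$ images cannot cover all $l$ of the
$\sigma_j$, which is a contradiction.

Theorem~\ref{thm:af} therefore applies to $x$, and gives
$\bt(Q)\le\bt(P)$. \qed

\end{document}
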